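\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Aut}{\underline{\operatorname{Aut}}}
\newcommand{\Isom}{\underline{\operatorname{Isom}}}
\newcommand{\CX}{{\mathcal C}_X}
\newcommand{\CE}{{\mathcal C}_{E_G}}
\newcommand{\GX}{{\mathcal G}_X}

\begin{document}

\baselineskip=14.5pt

\title[Monodromy and balanced reductions]{Monodromy and balanced
reductions of a strongly semistable principal bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $E_G$ be a strongly semistable principal $G$--bundle over a pointed
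smooth projective curve $(X,x)$. The base field is arbitrary, and $G$ is
a linear algebraic group whose characters are determined by their
restrictions to the center. Biswas and Parameswaran attached to $E_G$ a
monodromy group scheme $M\subset \Ad(E_G)_x$ and a principal $M$--bundle.
They proved that this bundle is a strongly semistable balanced reduction,
and that $M\subset\Ad(E_H)_x$ for every balanced reduction $E_H$ of
$E_G$. We give a short proof of their theorem. The first property is read
off from one central cocharacter of $M$, and the second from one subspace
whose stabilizer is $H$. The proof also shows that a reduction is
balanced exactly when it contains the monodromy bundle.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be any field, and let $x$ be a $k$--rational point on a smooth,
projective and geometrically irreducible curve $X$ over $k$. Direct sums
of strongly semistable vector bundles over $X$, graded by slope, form a
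neutral Tannakian category. It yields an affine group scheme $\GX$ and a
principal $\GX$--bundle $E_{\GX}$ over $X$.

Let $G$ be a linear algebraic group over $k$, and let $Z$ be the largest
split torus in its center. Suppose that the only character of $G$ trivial
on $Z$ is the trivial one (Remark \ref{hyp} weakens this). A reduction
$E_H$ of a principal $G$--bundle to a subgroup scheme $H$ is
\emph{balanced} if the characters of $H$ that are trivial on the largest
torus of $H\cap Z$ give line bundles of degree zero.

To a strongly semistable principal $G$--bundle $E_G$, Biswas and
Parameswaran \cite{BP} attach a monodromy group scheme $M$ and a
principal $M$--bundle $E_M$. Their main result consists of the following
three statements, which are Proposition 3.11 (with the discussion
preceding it), Theorem 4.4 and Theorem 4.6 of \cite{BP}.
\begin{itemize}
\item[(A)] The group scheme $M$ is canonically both a quotient of $\GX$
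and a subgroup scheme of $\Ad(E_G)_x$, and $E_M$ is induced from
$E_{\GX}$.

\item[(B)] The bundle $E_M$ is strongly semistable, and it is a balanced
reduction of the principal $\Ad(E_G)_x$--bundle that it induces.

\item[(C)] If $E_H\subset E_G$ is a balanced reduction, then
$M\subset\Ad(E_H)_x$.
\end{itemize}
They are proved here as Proposition \ref{propA}, Theorem \ref{thmB} and
Theorem \ref{thmC}. The field may be imperfect, $G$ need not be connected
or reductive, $H$ need not be reduced, and the fiber $(E_G)_x$ need not
have a rational point.

Sections \ref{sec2} and \ref{sec3} give the construction and prove (A),
along the lines of \cite{BP}. The simplification is in Section
\ref{sec4}. For (B), we note that the grading by slope is a cocharacter
of $M$ with values in $Z$. Being central, it has a single weight on each
indecomposable module, and that weight gives the slope of the associated
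bundle. For (C), we write $H$ as the stabilizer of a subspace $W$ of a
$G$--module $V$. The balanced condition gives $E_H(W)$ the slopes needed
to be a sub--object of $E_G(V)$, and $M$ preserves the fiber of every
sub--object.

In \cite{BP} one first proves that all balanced reductions are strongly
semistable \cite[Proposition 4.3]{BP}. That proof, and those of (B) and
(C) which depend on it, each pass to a quotient by a central subgroup and
realize a module there as a subquotient. The proof of (C) treats every
indecomposable $H$--module, twists it by an auxiliary $G$--module, and
applies the tensor product theorem of Ramanan and Ramanathan \cite{RR}
twice. These steps are not needed here. The strong semistability of
balanced reductions comes last, in Corollary \ref{cor}, together with a
characterization of these reductions. The theorem of \cite{RR} serves
only to define $\GX$; the construction of $M$ and the proofs of (B) and
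(C) are independent of it.

For semisimple $G$ over an algebraically closed field, the monodromy
bundle was constructed by Biswas, Parameswaran and Subramanian
\cite{BPS}, who characterized it as the minimal reduction of degree zero
(we rely on the account of their results in \cite[\S 2]{Su}). See
\cite{La} for numerically flat bundles in higher dimension, and
\cite{BhP} for singular curves. Both of our tools are classical. Gradings
of a Tannakian category correspond to central homomorphisms from
diagonalizable groups \cite{Sa}, \cite[\S 5]{DM}, and our cocharacter is
the analogue of the slope homomorphism of Kottwitz \cite[\S 4]{Ko}. The
description of subgroups as stabilizers is Chevalley's. It is a standard
way to bound a monodromy group, used for instance by Balaji and Koll\'ar
\cite[\S 2]{BK}, and we claim no novelty for it in degree zero. The
contribution of this note is to show that these two tools give the
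theorem of \cite{BP} directly, for all slopes and in its full generality.

\section{A category of graded bundles for a pointed curve}\label{sec2}

Modules for a group scheme are finite dimensional left modules, and
$\Rep(\Gamma)$ is the category of $\Gamma$--modules. Modules, characters
and subgroup schemes are defined over $k$, and subgroup schemes are
closed. A principal $\Gamma$--bundle $P$ is a right torsor for the fpqc
topology. The vector bundle associated to $P$ and a module $V$ is written
$P(V)$.

Write $\mu=\deg/\operatorname{rank}$. A vector bundle $A$ over $X$ is
\emph{semistable} if $\mu(B)\leq\mu(A)$ for all nonzero subbundles $B$.
It is \emph{strongly semistable} if, moreover, its pull backs by all
powers of the absolute Frobenius map are semistable. In characteristic
zero the two notions are taken to be the same.

By a \emph{graded bundle} we mean a vector bundle over $X$ with a
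decomposition
$$
A\,=\,\bigoplus_{\lambda\in{\mathbb Q}}A_\lambda
$$
\emph{in which every nonzero $A_\lambda$ has slope $\lambda$}. Morphisms
are required to preserve the decompositions. Since slopes add under
tensor product, the direct sums, tensor products and duals of graded
bundles are graded bundles in the usual way. Let $\CX$ be the category of
graded bundles $A$ for which all the $A_\lambda$ are strongly semistable.
It is closed under direct sums and duals.

\begin{lemma}\label{abelian}
\mbox{}
\begin{enumerate}
\item If a graded bundle is a subbundle or a quotient bundle of an object
of $\CX$, compatibly with the gradings, then it lies in $\CX$.

\item The category $\CX$ is abelian. The forgetful functor to vector
bundles and the functor $A\mapsto A_x$ are exact and faithful.
\end{enumerate}
\end{lemma}

\begin{proof}
A subbundle or quotient bundle of a semistable bundle is semistable if it
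has the same slope. Applying this to all Frobenius pull backs gives (1).

Let $A,B\in\CX$, and let $u:A_\lambda\to B_\lambda$ be nonzero. Denote by
$I$ its image and by $I'$ the saturation of $I$ in $B_\lambda$.
Semistability gives $\lambda\leq\mu(I)\leq\mu(I')\leq\lambda$, so $I=I'$.
Hence $u$ has constant rank, and its kernel, image and cokernel are
vector bundles which are zero or of slope $\lambda$. Now (2) follows from
(1).
\end{proof}

We use Tannaka duality in the following form. A \emph{fiber functor} is
an exact faithful $k$--linear tensor functor.
\begin{itemize}
\item[(T1)] Let $\mathcal D$ be a rigid abelian tensor category with
$\operatorname{End}({\mathbf 1})=k$, and let $\omega$ be a fiber functor
from $\mathcal D$ to finite dimensional $k$--vector spaces. Then
$\Gamma=\Aut^\otimes(\omega)$ is an affine group scheme, and $\omega$
gives an equivalence ${\mathcal D}\simeq\Rep(\Gamma)$
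\cite[Theorem 2.11]{DM}.

\item[(T2)] The assignment $P\mapsto P(-)$ is an equivalence between
principal $\Gamma$--bundles over a nonempty $k$--scheme $S$ and fiber
functors from $\Rep(\Gamma)$ to vector bundles over $S$. The bundle $P$
is the scheme of tensor isomorphisms from $V\mapsto V\otimes{\mathcal
O}_S$ to $P(-)$ \cite[Theorem 3.2]{DM}, \cite[\S 2]{No}.

\item[(T3)] A homomorphism $\Gamma\to\Gamma'$ of affine group schemes is
faithfully flat if the restriction functor
$\Rep(\Gamma')\to\Rep(\Gamma)$ is fully faithful with essential image
closed under sub--objects. It is a closed immersion if every
$\Gamma$--module is isomorphic to a subquotient of the restriction of a
$\Gamma'$--module \cite[Proposition 2.21]{DM}.
\end{itemize}

Call a full subcategory ${\mathcal D}\subset\CX$ \emph{Tannakian} if it
contains ${\mathcal O}_X$ and is closed under direct sums, subquotients,
duals and tensor products. By Lemma \ref{abelian}, we may apply (T1) to
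the functor $A\mapsto A_x$ on $\mathcal D$ and obtain a group scheme
$\Gamma$. By (T2), the forgetful functor gives a \emph{tautological}
principal $\Gamma$--bundle $E_\Gamma$ over $X$, with
\begin{equation}\label{taut}
E_\Gamma(A_x)\,=\,A\qquad (A\in{\mathcal D}).
\end{equation}
For a $k$--algebra $R$, a point of $E_\Gamma$ over $y\in X(R)$ is a
family of isomorphisms $\sigma_A:A_x\otimes R\to y^*A$, natural in $A$
and compatible with tensor products. In particular $(E_\Gamma)_x=\Gamma$.

Over an algebraically closed field, a tensor product of strongly
semistable vector bundles is strongly semistable \cite[Theorems 3.18 and
3.23]{RR}. This remains true over $k$, because semistability is
unaffected by field extension \cite[Corollary 1.3.8]{HL}. So $\CX$ is
itself Tannakian. Its group scheme and its tautological bundle are $\GX$
and $E_{\GX}$.

\section{Monodromy of a strongly semistable principal bundle}\label{sec3}

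Let $G$ and $Z$ be as in the introduction, and let $E_G$ be a principal
$G$--bundle over $X$. For a subgroup scheme $H\subset G$, let $Z_H$ be
the largest torus in $H\cap Z$. It is split, and it is central in $G$.
The following are Definitions 3.4 and 4.1 of \cite{BP}.

\begin{definition}
A principal bundle $P$ over $X$, under an affine group scheme, is
\emph{strongly semistable} if $P(V)$ is strongly semistable for each
indecomposable module $V$. A reduction $E_H\subset E_G$ is
\emph{balanced} if $\deg E_H(\chi)=0$ for each character $\chi$ of $H$
that is trivial on $Z_H$.
\end{definition}

Our assumption on $G$ makes $E_G$ a balanced reduction of itself, and
this is the only way in which the assumption will be used.

\begin{lemma}\label{slope}
Let $E_H\subset E_G$ be balanced. If $Z_H$ acts on two nonzero
$H$--modules $U$ and $W$ through one and the same character, then
$\mu(E_H(U))=\mu(E_H(W))$.
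\end{lemma}

\begin{proof}
The torus $Z_H$ acts trivially on $\det(U^*\otimes W)$. Hence
$E_H(U)^*\otimes E_H(W)$ has degree zero.
\end{proof}

For $H=G$ this is the computation in \cite[Lemma 3.1]{BP}.

From now on $E_G$ is strongly semistable. Let $Z^*$ be the character
group of $Z$. A $G$--module $V$ is the direct sum of its weight spaces
$V_\chi$, $\chi\in Z^*$, and these are $G$--submodules because $Z$ is
central. Every $\chi$ occurs in some $G$--module: those that occur form a
group, and the weights of a faithful module generate $Z^*$. By Lemma
\ref{slope} with $H=G$, the number
$$
\delta(\chi)\,:=\,\mu(E_G(V_\chi))\qquad (V_\chi\neq 0)
$$
depends only on $\chi$. Taking tensor products shows that
$\delta:Z^*\to{\mathbb Q}$ is a homomorphism.

Each indecomposable summand of $V_\chi$ gives a strongly semistable
bundle of slope $\delta(\chi)$. We therefore get an exact tensor functor
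$$
T\,:\,\Rep(G)\longrightarrow\CX\, ,\qquad
T(V)_\lambda\,=\,\bigoplus_{\delta(\chi)=\lambda}E_G(V_\chi)\, ,
$$
and the vector bundle underlying $T(V)$ is $E_G(V)$.

Let $\CE\subset\CX$ be the full subcategory of objects isomorphic to a
subquotient of some $T(V)$. It contains ${\mathcal O}_X$ and is closed
under direct sums, subquotients and duals. Given
$A\hookrightarrow Q\twoheadleftarrow T(V)$ and
$A'\hookrightarrow Q'\twoheadleftarrow T(V')$ in $\CX$, we have maps of
graded bundles
$$
A\otimes A'\,\hookrightarrow\, Q\otimes Q'\,\twoheadleftarrow\,
T(V\otimes V')\, ,
$$
so $A\otimes A'\in\CE$ by Lemma \ref{abelian}(1). Thus $\CE$ is
Tannakian.

\begin{definition}[{\cite[Definitions 3.9 and 3.10]{BP}}]
The \emph{monodromy group scheme} $M$ and the \emph{monodromy bundle}
$E_M$ of $E_G$ are the group scheme and the tautological bundle of $\CE$.
\end{definition}

Since $(E_G)_x$ may have no rational point, we compare $E_M$ with a twist
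of $E_G$. For any reduction $E_H\subset E_G$, including $E_G$ itself, put
$$
\widetilde H\,:=\,\Ad(E_H)_x\,=\,\Aut_H((E_H)_x)\, ,\qquad
\widetilde E_H\,:=\,\Isom_H((E_H)_x\times X,\,E_H)\, .
$$
Then $\widetilde E_H$ is a principal $\widetilde H$--bundle over $X$
whose fiber over $x$ is $\widetilde H$, and
$\widetilde E_H\subset\widetilde E_G$. By (T2), $\widetilde H$ is the
group of tensor automorphisms of the functor $U\mapsto E_H(U)_x$. So by
(T1) this functor is an equivalence, and it preserves associated bundles:
\begin{equation}\label{twist}
\Rep(H)\,\simeq\,\Rep(\widetilde H)\, ,\qquad
\widetilde E_H(E_H(U)_x)\,=\,E_H(U)\, .
\end{equation}
The action of the center of $G$ on $(E_G)_x$ identifies it with the
center of $\widetilde G$, as one sees after trivializing $(E_G)_x$ over a
field extension. In this way $Z$ is also the largest central split torus
of $\widetilde G$. It acts on $E_G(V_\chi)_x$ through $\chi$, and
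$\widetilde H\cap Z=H\cap Z$.

\begin{proposition}\label{propA}
There are a canonical faithfully flat homomorphism $\GX\to M$ and a
canonical closed immersion $M\to\widetilde G=\Ad(E_G)_x$. Extension of
structure group along them takes $E_{\GX}$ to $E_M$, and $E_M$ to
$\widetilde E_G$.
\end{proposition}

\begin{proof}
Restricting tensor automorphisms of the fiber at $x$ along the functors
$$
\Rep(\widetilde G)\,\simeq\,\Rep(G)\,\stackrel{T}{\longrightarrow}\,
\CE\,\hookrightarrow\,\CX
$$
gives homomorphisms $\GX\to M\to\widetilde G$. By (T3) and the definition
of $\CE$, the first is faithfully flat and the second is a closed
immersion. Restricting the families $(\sigma_A)$ along the same functors
gives, by (T2), equivariant maps $E_{\GX}\to E_M\to\widetilde E_G$ over
$X$. This proves the last assertion.
\end{proof}

We thus regard $E_M$ as a reduction of $\widetilde E_G$. Over $x$, the
inclusion $E_M\subset\widetilde E_G$ is the inclusion
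$M\subset\widetilde G$.

\begin{remark}\label{hyp}
Our assumption on $G$ is the one made in \cite[\S 4]{BP}. Elsewhere in
\cite{BP} it is stated with $Z$ replaced by the reduced connected center,
or by the whole center $C$. The last version is the weakest, and it
suffices. Indeed, $C$ has a subgroup $C_s\supset Z$ of multiplicative
type with $C/C_s$ unipotent \cite[Theorem 16.13]{Mi}. Modulo torsion,
$Z^*$ is the group of Galois coinvariants of the geometric character
group of $C_s$, and invariants agree with coinvariants after tensoring
with $\mathbb Q$. So if a character $\chi$ of $G$ is trivial on $Z$, then
some positive power $\chi^m$ is trivial on $C_s$, and hence on $C$. Then
$\chi^m=1$ and $\deg E_G(\chi)=0$. Thus $E_G$ is still a balanced
reduction of itself.
\end{remark}

\section{Balanced reductions and the monodromy group scheme}\label{sec4}

Statement (B) is the case $N=M$ of the following theorem.

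\begin{theorem}\label{thmB}
Let $N$ be a subgroup scheme with $M\subset N\subset\widetilde G$. Then
the principal $N$--bundle $E_N:=E_M\times^MN$ is strongly semistable, and
it is a balanced reduction of $\widetilde E_G$.
\end{theorem}

\begin{proof}
Choose $n\geq1$ with $n\delta(Z^*)\subset{\mathbb Z}$. For $A\in\CE$, let
$t\in{\mathbb G}_m$ act on each nonzero $(A_\lambda)_x$ by
$t^{n\lambda}$; the exponent is an integer because
$\lambda\in\delta(Z^*)$. This action is natural in $A$ and compatible
with tensor products, so it defines a homomorphism
$$
\nu\,:\,{\mathbb G}_m\,\longrightarrow\, M\, .
$$
On $E_G(V_\chi)_x$ the element $\nu(t)$ acts by $t^{n\delta(\chi)}$. The
cocharacter of $Z$ dual to $n\delta:Z^*\to{\mathbb Z}$ acts in the same
way. As this holds for all $V$ and $\chi$, the two cocharacters of
$\widetilde G$ coincide. The image of $\nu$ is therefore a torus in
$M\cap Z$. In particular it lies in $Z_N$ and is central in $N$.

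Let $U$ be an indecomposable $N$--module. The weight spaces of $\nu$ in
$U$ are $N$--submodules, so $\nu$ has a single weight $m$ on $U$. As an
$M$--module, $U\cong A_x$ for some $A\in\CE$, and the definition of $\nu$
forces $A=A_{m/n}$. By \eqref{taut},
$$
E_N(U)\,=\,E_M(U)\,\cong\,A_{m/n}\, ,
$$
which is strongly semistable of slope $m/n$. If $U$ is a character
trivial on $Z_N$, then $m=0$, so $\deg E_N(U)=0$.
\end{proof}

We recall Chevalley's lemma, with its usual proof \cite[\S 16.1]{Wa}.

\begin{lemma}\label{chev}
For any subgroup scheme $H\subset G$ there are a $G$--module $V$ and an
$H$--submodule $W\subset V$ such that, for every $k$--algebra $R$, each
$g\in G(R)$ with $g(W\otimes R)\subset W\otimes R$ lies in $H(R)$.
\end{lemma}

\begin{proof}
Let $G$ act on $k[G]$ by $(gf)(h)=f(hg)$. The ideal $I$ of $H$ is stable
under $H$. Choose a finite dimensional $G$--submodule $V\subset k[G]$
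containing generators of $I$, and put $W=V\cap I$. If $g$ preserves
$W\otimes R$, then $f(g)=(gf)(1)=0$ for all $f\in W$. So $g\in H(R)$.
\end{proof}

\begin{theorem}\label{thmC}
Let $E_H\subset E_G$ be a balanced reduction to a subgroup scheme
$H\subset G$. Then $E_M\subset\widetilde E_H$ inside $\widetilde E_G$. In
particular, $M\subset\Ad(E_H)_x$.
\end{theorem}

\begin{proof}
Take $W\subset V$ as in Lemma \ref{chev}, and let
$W=\bigoplus_\psi W^\psi$ be the decomposition into nonzero weight spaces
for $Z_H$. Each $W^\psi$ is an $H$--submodule, and it is contained in the
sum of the nonzero $V_\chi$ with $\chi|_{Z_H}=\psi$. For every such
$\chi$, Lemma \ref{slope} applied to $W^\psi$ and $V_\chi$ gives
$$
\lambda_\psi\,:=\,\mu(E_H(W^\psi))\,=\,\mu(E_G(V_\chi))\,=\,
\delta(\chi)\, .
$$
Thus $E_H(W^\psi)$ is a subbundle of $T(V)_{\lambda_\psi}$ of slope
$\lambda_\psi$. By Lemma \ref{abelian}(1), the bundle $B:=E_H(W)$ is a
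sub--object of $T(V)$, and so $B\in\CE$.

Let $\sigma$ be a point of $E_M$ over $y\in X(R)$. By naturality,
$\sigma_{T(V)}$ carries $B_x\otimes R$ onto $y^*B$. To check that
$\sigma$ lies in $\widetilde E_H$ we may replace $R$ by a faithfully flat
extension, and so assume that $E_H$ has $R$--points $p$ over $x$ and $q$
over $y$. View $\sigma$ as a point of $\widetilde E_G$, and write
$\sigma(p)=qg$ with $g\in G(R)$. In the trivializations given by $p$ and
$q$, the map $\sigma_{T(V)}$ is the action of $g$ on $V\otimes R$, while
$B_x\otimes R$ and $y^*B$ both become $W\otimes R$. Hence $g\in H(R)$ by
Lemma \ref{chev}, which means that $\sigma$ lies in $\widetilde E_H$.

This proves $E_M\subset\widetilde E_H$. Taking fibers over $x$ gives
$M\subset\widetilde H=\Ad(E_H)_x$.
\end{proof}

The proof of (A), (B) and (C) is now complete. The two theorems also
determine all balanced reductions, and they give back
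\cite[Proposition 4.3]{BP}.

\begin{corollary}\label{cor}
A reduction $E_H\subset E_G$ is balanced if and only if
$E_M\subset\widetilde E_H$. In that case $E_H$ is strongly semistable.
\end{corollary}

\begin{proof}
If $E_H$ is balanced, then $E_M\subset\widetilde E_H$ by Theorem
\ref{thmC}. Conversely, this inclusion gives $M\subset\widetilde H$ and
$\widetilde E_H=E_M\times^M\widetilde H$. So $\widetilde E_H$ is balanced
and strongly semistable by Theorem \ref{thmB}. Both properties pass to
$E_H$, because the equivalence \eqref{twist} preserves dimensions,
indecomposability, associated bundles and the weights of
$Z_H=Z_{\widetilde H}$.
\end{proof}

\end{document}
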